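\documentclass[reqno]{amsart}
\usepackage{amsfonts}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\np}{\textbf{NP}}
\newcommand{\MD}{\mathrm{MD}}
\newcommand{\LL}{\mathscr{L}}

\begin{document}
\title[On min. distances of AG codes from a fixed curve]
{On the minimum distance of algebraic geometry codes from a fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length and dimension of an algebraic geometry (AG) code of genus $g$ leave only $g+1$ possible values for its minimum distance. Cheng showed that finding the right one is \np-hard under randomized reductions when $g=1$, and Li, Wan and Zhang expected hardness for $g\geq2$ as well. We prove that the problem is \np-complete, under deterministic reductions, in every genus $g\geq1$ and every characteristic. In genus one this holds on every elliptic curve fixed in advance. The main tool is a deterministic construction, using modular curves, of many points without small relations. We also show that every fixed curve of positive genus gives a hard problem. On any such curve the problem is $\mathbf{W}[1]$-hard, and it is \np-hard under randomized reductions even to distinguish the smallest of the $g+1$ values from the largest.
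\end{abstract}

\maketitle

\section{Introduction}

A \emph{linear $[n,k]$ code} over the finite field $\F_q$ is a subspace $C\subseteq\F_q^n$ of dimension $k$. Its \emph{minimum distance} $d$ is the least number of non-zero coordinates in a non-zero vector of $C$. One always has $d\leq n-k+1$, and $C$ is called \emph{maximum distance separable} (MDS) when equality holds.

For general linear codes the complexity of computing $d$ is well understood. Vardy \cite{Var} proved that the problem is \np-hard. Dumer, Micciancio and Sudan \cite{DMS} proved hardness of approximation by a randomized reduction, and Cheng and Wan \cite{CW} removed the randomness.

Much more is known about $d$ in advance when $C$ is an algebraic geometry (AG) code, as defined in Section~\ref{sec5}. If the underlying curve has genus $g$, then
\begin{equation}\label{range}
n-k-g+1\leq d\leq n-k+1 .
\end{equation}
For $g=0$ there is nothing left to compute. For $g=1$, the choice between the two values is a subset sum problem (SSP) in the group of rational points of an elliptic curve. Cheng \cite{Cheng} proved that it is \np-hard under randomized reductions. His reduction uses randomness to find a curve and a point of large order, both depending on the instance. Li, Wan and Zhang \cite{LWZ} pointed out that no hardness result was available for $g\geq2$, and recorded the expectation that this case is also \np-hard.

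Later progress has concerned long codes. It was shown in \cite{LWZ} that an elliptic code of length at least $(\frac23+\epsilon)q$ has $d=n-k$, unless $k$ or $n-k$ is very small. Han and Ren \cite{HR} lowered $\frac23$ to the conjectured $\frac12$. For higher genus, bounds on the length of MDS codes were obtained by Chen, Hu and Ma \cite{CHM} and by Duan and Han \cite{DH}. These results say nothing when $n$ is small compared with $q$. To our knowledge, neither a deterministic reduction in genus one nor a hardness result in a fixed genus $g\geq2$ has appeared.

In this paper we obtain both, and we do so with the curve held fixed. A \emph{curve} is always smooth, projective and geometrically irreducible. Fix a curve $X$ of genus $g$ over a finite field $\F_{q_0}$ of characteristic $p$, together with a projective model. The problem $\MD(X)$ is the following.
\begin{itemize}
\item The input is a finite extension $\F_q$ of $\F_{q_0}$, given by an irreducible polynomial, a set $D$ of $n$ points of $X(\F_q)$, and an effective divisor $G$ supported on $X(\F_q)\setminus D$, with $2g-2<\deg G<n$.
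\item The question is whether the AG code $C_{\LL}(D,G)$ has $d=n-k-g+1$.
\end{itemize}
Any algorithm that computes the minimum distance answers this question. Our main result is

\begin{thm}\label{main}
Suppose that, over $\Fbar$, the curve $X$ has a non-constant morphism to an elliptic curve. Then $\MD(X)$ is \np-complete under deterministic polynomial time many-one reductions.
\end{thm}

\begin{cor}\label{maincor}
\textup{(i)} For every elliptic curve $E$ over a finite field, $\MD(E)$ is \np-complete, and counting the codewords of weight $n-k$ is $\#\mathbf{P}$-hard.

\textup{(ii)} For every prime $p$ and every $g\geq1$, there is a curve $X$ of genus $g$ in characteristic $p$ for which $\MD(X)$ is \np-complete.
\end{cor}

The obstacle to a deterministic reduction is that one must write down points whose exponentially many subset sums are provably distinct. For elements $a_1,\dots,a_R$ of an abelian group and $v\in\Z^R$, put $v\cdot a=\sum_iv_ia_i$. We call $a_1,\dots,a_R$ \emph{$B$-independent} if $v\cdot a\neq0$ for every non-zero $v$ with $\max_i|v_i|\leq B$. The technical heart of the paper is the following construction.

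\begin{thm}\label{indep}
Fix an elliptic curve $E$ over a finite field. Given positive integers $R$ and $B$, one can compute deterministically, in time $(RB)^{O(1)}$, a finite extension $\F_q$ and $B$-independent points $a_1,\dots,a_R\in E(\F_q)$.
\end{thm}

The points come from a modular parametrization of $E$, evaluated at the curves that are $\ell$-isogenous to one auxiliary elliptic curve. Over number fields, points of this kind were used by Harris \cite{Har} and Wuthrich \cite{Wut} to produce large Mordell--Weil ranks. What matters here is that they all live on a single covering of degree polynomial in $\ell$. This allows us to specialize them to a finite field of polynomial degree without creating small relations.

For curves with no elliptic quotient we do not prove \np-hardness under deterministic reductions. We have instead two results that hold for all curves. The first is still deterministic.

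\begin{thm}\label{w1}
Let $X$ be any curve of genus $g\geq1$ over a finite field. Then $\MD(X)$, parameterized by the dimension $k$, is $\mathbf{W}[1]$-hard. In particular it has no polynomial time algorithm unless $\mathbf{FPT}=\mathbf{W}[1]$.
\end{thm}

If randomness is allowed, we can separate the two ends of the interval \eqref{range}, which is the largest possible gap.

\begin{thm}\label{gap}
Let $X$ be any curve of genus $g\geq1$ over a finite field. There is a randomized algorithm, running in expected polynomial time, which turns a $3$-CNF formula with $\nu$ variables and clauses in total into an AG code on $X$ with $n=O(\nu)$ and $\log q=O(\nu)$. With probability at least $0.9$, this code has $d=n-k-g+1$ if the formula is satisfiable, and is MDS if it is not.
\end{thm}

Thus, unless $\np=\mathbf{RP}$, the minimum distance of AG codes on a given curve can be computed in polynomial time exactly when the curve has genus zero.

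The fields in these reductions have to be large. As noted in \cite{LWZ} for $g=1$, dynamic programming over the divisor class group computes $d$ in time polynomial in $n$ and $q^g$. By Theorem~\ref{gap} and the sparsification lemma \cite{IPZ}, a positive power of $q$ cannot be avoided.

\begin{cor}
Assume the exponential time hypothesis for randomized algorithms. Then for every curve $X$ of positive genus there is $c>0$ such that $\MD(X)$ cannot be solved in time $q^cn^{O(1)}$.
\end{cor}

Throughout, implied constants may depend on the fixed curve. Since $p$ is fixed, one can construct finite fields \cite{Sho}, factor polynomials \cite{Ber} and compute Riemann--Roch spaces \cite{Hess} in deterministic polynomial time. We use these algorithms without further comment.

Section~2 constructs hard subset sum instances that stay hard when multiplicities are allowed. Section~3 proves Theorem~\ref{indep}. Section~4 collects the facts on subset sums in a Jacobian that are needed for general curves. In Section~5 we pass from subset sums to codes and deduce the remaining theorems.

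\section{A Subset Sum Problem with Multiplicities}

In higher genus, each item of a subset sum instance will be represented by a block of $s$ points, and a codeword may vanish on only part of a block. We therefore need instances that remain unsolvable when items can be chosen in multiples of $1/s$. The equations below are those of Sherali and Adams \cite{SA}. The argument is in the spirit of the combinatorial gap theorem of Barto and Kozik \cite{BK}.

A \emph{constraint system} consists of $\nu\geq2$ variables, ranging over an explicitly listed alphabet, and a list of constraints. Each constraint involves one, two or three variables and is given by a table.

\begin{lem}\label{robust}
Fix $s\geq1$, and put $h=\sum_{i\leq3s}\binom{\nu}{i}$. From a constraint system one can compute in polynomial time pairwise distinct non-zero vectors $v_1,\dots,v_M,b\in\{0,\pm1\}^R$, with $M>h$ and $b=(1,0,\dots,0)$, such that:

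\textup{(i)} each $v_j$ has at most $\nu+1$ non-zero entries;

\textup{(ii)} the $h$-subsets of $\{v_1,\dots,v_M\}$ with sum $b$ are in bijection with the solutions of the system;

\textup{(iii)} if $\sum_jc_jv_j=sb$ with non-negative integers $c_j$, then the system has a solution.
\end{lem}

\begin{proof}
Call an assignment $\alpha$ to a set $U$ of variables \emph{admissible} if it satisfies every constraint whose variables all lie in $U$. Introduce an unknown $x_{U,\alpha}$ for each $U$ with $|U|\leq3s$ and each admissible $\alpha$. The first equation is $x_{\emptyset,\emptyset}=1$. For each such pair with $|U|<3s$ and each variable $i\notin U$, add the equation
\begin{equation}\label{marg}
x_{U,\alpha}-\sum_{\beta|_U=\alpha}x_{U\cup\{i\},\beta}=0 .
\end{equation}
Finally, to ensure $M>h$, add $h+1$ further unknowns $z$, each with its own equation $z=0$. Let $v_1,\dots,v_M$ be the columns of this linear system and $b$ its right-hand side.

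The unknown $x_{U,\alpha}$ occurs in at most one equation \eqref{marg} for each $i$, which gives (i). If $|U|\leq1$, it has coefficient $+1$ in some equation \eqref{marg}, and no other unknown has coefficient $+1$ there. If $|U|\geq2$, the equations in which it has coefficient $-1$ determine $U$ and $\alpha$. Hence the columns are non-zero, distinct, and different from $b$.

A solution with values in $\{0,1\}$ selects exactly one admissible assignment on each of the $h$ sets $U$, and these are compatible under restriction. Such a family is the same thing as a solution of the constraint system. This proves (ii).

For (iii), take a solution in non-negative integers with right-hand side $sb$, and let $\Sigma(U)$ be the set of $\alpha$ with $x_{U,\alpha}>0$. By \eqref{marg}, $\sum_\alpha x_{U,\alpha}=s$, so $1\leq|\Sigma(U)|\leq s$. Also, restriction maps $\Sigma(U')$ onto $\Sigma(U)$ whenever $U\subseteq U'$.

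Start with $U=\emptyset$. As long as $|\Sigma(U)|$ can be increased by adding at most three variables to $U$, do so. This happens at most $s-1$ times, so every set considered has at most $3s$ elements. When the process stops, $\Sigma(U\cup Z)\to\Sigma(U)$ is a bijection for every $Z$ with $|Z|\leq3$.

Fix $\alpha\in\Sigma(U)$ and let $\alpha_Z\in\Sigma(U\cup Z)$ be its unique extension. Give each variable $i$ the value $\alpha_{\{i\}}(i)$. By uniqueness, this assignment agrees on $Z$ with the admissible assignment $\alpha_Z$, for every $Z$ of size at most three. It therefore satisfies all constraints.
\end{proof}

\section{Independent Points in the Rational Point Group}

Let $Y$ be a curve and $\mathcal A$ an abelian variety, and fix a symmetric very ample line bundle $\mathcal L$ on $\mathcal A$. For a morphism $f:Y\to\mathcal A$ put
\[
\|f\|^2=\deg f^*\mathcal L .
\]
By the theorem of the cube \cite[\S6]{Mum}, this is a quadratic form on the group of morphisms $Y\to\mathcal A$. It is non-negative and vanishes exactly on the constant maps. In particular $\|\cdot\|$ satisfies the triangle inequality. For an elliptic curve with origin $O$ we take $\mathcal L=\mathcal O(3O)$, so that $\|f\|^2=3\deg f$.

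\begin{lem}[Specialization]\label{spec}
Suppose that $Y$, $\mathcal A$ and a non-constant morphism $f:Y\to\mathcal A$ are defined over a finite field $F$. If $y\in Y(\Fbar)$ and $f(y)\in\mathcal A(F)$, then $[F(y):F]\leq\|f\|^2$.
\end{lem}

\begin{proof}
Choose a hyperplane through $f(y)$ that does not contain $f(Y)$. Its pullback to $Y$ is an effective divisor of degree $\|f\|^2$, and it contains all the conjugates of $y$ over $F$.
\end{proof}

For $N\geq5$ prime to $p$, let $X_1(N)$ be the modular curve whose non-cuspidal points classify pairs $(A,S)$, where $A$ is an elliptic curve and $S$ is a point of order $N$. We use Igusa's theorem that modular curves have smooth and geometrically irreducible reduction at primes not dividing the level, where for a full level structure the Weil pairing is fixed \cite[Chapter~10]{KM}.

\begin{lem}[Shimura \cite{Shi}]\label{shimura}
Let $K$ be an imaginary quadratic field of discriminant $d_K$, and let $\mathfrak m$ be a non-zero ideal of its ring of integers. Suppose that $\psi$ is a character of the group of fractional ideals prime to $\mathfrak m$, with $\psi((\alpha))=\alpha$ for all $\alpha\equiv1\pmod{\mathfrak m}$. Put $N=|d_K|\,\mathrm{Norm}(\mathfrak m)$. Then, over $\overline{\mathbb Q}$, the Jacobian of $X_1(N)$ has an elliptic quotient with complex multiplication by $K$.
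\end{lem}

\begin{cor}\label{param}
For every elliptic curve $E$ over $\Fbar$ there are an integer $N\geq5$ prime to $p$ and a non-constant morphism $\pi:X_1(N)\to E$ over $\Fbar$.
\end{cor}

\begin{proof}
If $E$ is ordinary, let $K=\mathrm{End}(E)\otimes\mathbb Q$, in which $p$ splits. If $E$ is supersingular, let $K$ be any imaginary quadratic field in which $p$ is inert. In both cases $p\nmid d_K$. By Deuring's theorems \cite{Deu}, any elliptic curve over $\overline{\mathbb Q}$ with complex multiplication by $K$ reduces, at a place above $p$, to a curve isogenous to $E$ over $\Fbar$.

Let $\mathfrak m$ be $(3)$ or $(4)$, chosen prime to $p$. The only unit congruent to $1$ modulo $\mathfrak m$ is $1$. Hence $(\alpha)\mapsto\alpha$, for $\alpha\equiv1\pmod{\mathfrak m}$, is a well defined character on a subgroup of finite index, and it extends to a character $\psi$ as in Lemma~\ref{shimura}. The resulting level $N$ is prime to $p$.

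A non-zero homomorphism between abelian varieties with good reduction has non-zero reduction. So the Jacobian of $X_1(N)$ over $\Fbar$ has a non-zero homomorphism to $E$. Its restriction to the curve is non-constant, because the curve generates its Jacobian.
\end{proof}

For the rest of this section we use the following notation.
\begin{itemize}
\item $E$ is the curve of Theorem~\ref{indep}, $N$ and $\pi$ are as in Corollary~\ref{param}, and $\F_{q_1}$ is an extension of the field of definition of $E$ over which $\pi$ is defined.
\item $\ell\neq p$ is a prime with $\ell\equiv1\pmod N$, and $\zeta\in\Fbar$ is a primitive $\ell$-th root of unity.
\item $Y$ is the modular curve over $\F_p(\zeta)$ whose non-cuspidal points classify $(A,S,e_1,e_2)$, where $(A,S)$ is as above and $e_1,e_2$ is a basis of $A[\ell]$ with Weil pairing $\zeta$. It is geometrically irreducible, and is a Galois covering of $X_1(N)$ with group $\mathrm{SL}_2(\F_\ell)$.
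\item Each of the $\ell+1$ lines $C\subset\F_\ell^2$ is identified, through the basis, with a subgroup of $A[\ell]$. We define $f_C:Y\to E$ by
\[
f_C(A,S,e_1,e_2)=\pi(A/C,\ S\bmod C).
\]
\end{itemize}
The maps $f_C$ are defined over $\F_{q_1}(\zeta)$. The rule $(A,S,C)\mapsto(A/C,S,A[\ell]/C)$ is an involution of the modular curve of such triples. So $f_C$ has the same degree as the map sending $(A,S,e_1,e_2)$ to $\pi(A,S)$, and
\begin{equation}\label{degfC}
\|f_C\|^2=3\ell(\ell^2-1)\deg\pi .
\end{equation}

\begin{prop}\label{hecke}
If the integers $c_C$ are not all zero and $\sum_Cc_C=0$, then $\sum_Cc_Cf_C$ is non-constant.
\end{prop}

\begin{proof}
The group $\mathrm{SL}_2(\F_\ell)$ preserves $\|\cdot\|$ and permutes the $f_C$ doubly transitively. Hence their Gram matrix has a single diagonal value $\alpha$ and a single off-diagonal value $\beta$. Since $\sum_Cc_C=0$, we get
\[
\Big\|\sum_Cc_Cf_C\Big\|^2=(\alpha-\beta)\sum_Cc_C^2 .
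\]
It remains to prove $\alpha\neq\beta$.

Suppose that $\alpha=\beta$. Then $f_C-f_{C'}$ is constant for $C\neq C'$. By double transitivity, this constant $P$ is the same for all ordered pairs. Using three lines we find $P=2P$, so $P=O$. Therefore
\begin{equation}\label{inv}
\pi(A/C,S)=\pi(A/C',S)
\end{equation}
for every pair $(A,S)$ over any algebraically closed field containing $\Fbar$, and all subgroups $C,C'$ of order $\ell$.

Take $(A_0,S_0)$ with transcendental $j$-invariant, so that $\mathrm{End}(A_0)=\Z$. Choose a chain of $\ell$-isogenies $A_0\to A_1\to A_2\to\cdots$ all of whose composites have cyclic kernel, and let $S_i$ be the image of $S_0$. The curves $A_i$ are pairwise non-isomorphic, since an isomorphism would give an endomorphism with non-trivial cyclic kernel of $\ell$-power order.

Apply \eqref{inv} to $(A_i,S_i)$, taking for $C$ the kernel of the dual isogeny $A_i\to A_{i-1}$ and for $C'$ the kernel of $A_i\to A_{i+1}$. As $\ell S_{i-1}=S_{i-1}$, this gives
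\[
\pi(A_{i-1},S_{i-1})=\pi(A_{i+1},S_{i+1})\qquad(i\geq1).
\]
Thus $\pi$ has an infinite fiber, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indep}]
The data $N$, $\pi$ and $q_1$ depend only on $E$ and are built into the algorithm. Find a prime $\ell\equiv1\pmod N$ with $\ell>\max(R,p)$ and $\ell=O(R)$. One exists by the prime number theorem in arithmetic progressions. Put
\[
\Delta=12R^2B^2\ell^3\deg\pi .
\]
Construct an element $j_0$ of degree $\ell\Delta$ over $\F_{q_1}$, and an elliptic curve $A$ over $\F_{q_1}(j_0)$ with invariant $j_0$. Let $\F_q$ be the extension of $\F_{q_1}(j_0)$ of degree $|\mathrm{GL}_2(\Z/N\ell)|\leq(N\ell)^4$. Then $A[N\ell]\subseteq A(\F_q)$ and $\log q=(RB)^{O(1)}$.

By factoring division polynomials, compute a point $S$ of order $N$ and a basis $e_1,e_2$ of $A[\ell]$. Let $\zeta$ be the Weil pairing of this basis, so that $y=(A,S,e_1,e_2)$ is a point of $Y$. Choose distinct lines $C_0,\dots,C_R$ and output
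\[
a_i=f_{C_i}(y)-f_{C_0}(y)\qquad(1\leq i\leq R).
\]
To evaluate $f_C(y)$, compute $A/C$ and the image of $S$ by V\'elu's formulas \cite{Vel}. Put this pair in Tate normal form, and substitute its two coefficients into the fixed formulas for $\pi$. All of this takes polynomial time. The curve $Y$ itself is never computed.

Suppose that $v\cdot a=O$, where $v\neq0$ and $\max_i|v_i|\leq B$. The morphism $f=\sum_iv_i(f_{C_i}-f_{C_0})$ is defined over $F=\F_{q_1}(\zeta)$ and satisfies $f(y)=O$. It is non-constant by Proposition~\ref{hecke}. By \eqref{degfC} and the triangle inequality, $\|f\|^2\leq\Delta$. On the other hand,
\[
[F(y):F]\geq[F(j_0):F]\geq\frac{\ell\Delta}{\ell-1}>\Delta .
\]
This contradicts Lemma~\ref{spec}.
\end{proof}

\section{Subset Sums in the Jacobian}

In this section $X$ is any fixed curve of genus $g\geq1$, and $J$ is its Jacobian. We work over extensions of a fixed field $\F_{q_1}$ over which $X$ has a rational point $O$, and write $\iota(P)=[P-O]\in J$. Fix a symmetric very ample line bundle on $J$ and put $\kappa=\|\iota\|^2$.

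The first lemma says that a short relation among points lying over a value of large degree must hold identically on a curve.

\begin{lem}\label{fiber}
Let $f_1,\dots,f_r:X\to\PP^1$ be non-constant maps of degree at most $s$, defined over a finite field $F\supseteq\F_{q_1}$. Let $\theta\in\Fbar$ have degree greater than $\kappa r^2B^2s^{2r}$ over $F$. Suppose that $f_i(P_i)=\theta$ for all $i$, and that
\[
a=\sum_{i=1}^rc_i\,\iota(P_i)\in J(F),\qquad |c_i|\leq B .
\]
Then $\sum_ic_i\,\iota(z_i)=a$ identically on some irreducible component over $\Fbar$ of
\[
Z=\{(z_1,\dots,z_r)\in X^r\mid f_1(z_1)=\cdots=f_r(z_r)\}.
\]
\end{lem}

\begin{proof}
The fiber product $Z$ is finite and flat over $\PP^1$, of degree at most $s^r$. Let $Y$ be the normalization of a component through $(P_1,\dots,P_r)$, and let $y\in Y$ lie above this point. Then $Y$ is defined over an extension $F'$ of $F$ of degree at most $s^r$, and each projection $z_i:Y\to X$ has degree at most $s^r$. So $f=\sum_ic_i\,\iota(z_i)$ satisfies
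\[
\|f\|^2\leq\kappa r^2B^2s^r<[F'(y):F'] .
\]
By Lemma~\ref{spec}, $f$ is constant.
\end{proof}

This gives a weaker form of Theorem~\ref{indep} for every curve. We say that $a_1,\dots,a_R$ are \emph{$(r,B)$-independent} if every subfamily of at most $r$ of them is $B$-independent.

\begin{cor}\label{sparse}
There is a computable function $c(r,B)$ with the following property. In time $c(r,B)R^{O(1)}$ one can deterministically compute a finite field $F\supseteq\F_{q_1}$ and points $W_1,\dots,W_R\in X(F)$ such that $\iota(W_1),\dots,\iota(W_R)$ are $(r,B)$-independent.
\end{cor}

\begin{proof}
Fix a separable map $x:X\to\PP^1$ that is unramified over $\infty$, and let $s$ be its degree. Enlarge $\F_{q_1}$ so that $x$ and all its branch points are defined over it. In an extension $F_0$ with $O(R)$ elements, choose $\gamma_1,\dots,\gamma_R$ in distinct additive cosets of $\F_{q_1}$, and put $f_i=x-\gamma_i$. Construct $\theta$ of degree $\kappa r^2B^2s^{2r}+1$ over $F_0$. Let $F$ be the extension of $F_0(\theta)$ of degree $s!$, and compute $W_i\in X(F)$ with $f_i(W_i)=\theta$.

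The branch loci of the maps $f_i$ are pairwise disjoint, and $\PP^1$ has no non-trivial unramified covering over $\Fbar$. Hence the Galois closures of the $f_i$ are linearly disjoint, and every fiber product of distinct $f_i$ is irreducible.

Suppose that $\sum_{i\in I}c_i\,\iota(W_i)=0$, where $1\leq|I|\leq r$ and $0<|c_i|\leq B$. By Lemma~\ref{fiber}, the relation holds on the whole fiber product. Varying one coordinate within its fiber, we see that $c_i\,\iota(z)$ depends only on $f_i(z)$. The fibers of $f_i$ are linearly equivalent, so summing over a fiber shows that $sc_i\,\iota(z)$ is constant on $X$. This is impossible, since $\|sc_i\,\iota\|>0$.
\end{proof}

We now turn to random points. In the rest of this section $q$ is large, and $\mathcal J=J(\F_q)$ and $N_1=\#X(\F_q)$.

\begin{lem}[Weil Bounds, {\cite[Chapters~5 and~9]{Ros}}]\label{weil}
We have $N_1=q+O(\sqrt q)$ and $|\mathcal J|=q^g(1+O(q^{-1/2}))$. The number of effective $\F_q$-rational divisors of degree $g-1$ is $O(q^{g-1})$. For every non-trivial character $\chi$ of $\mathcal J$,
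\[
\Big|\sum_{P\in X(\F_q)}\chi(\iota(P))\Big|\leq(2g-2)\sqrt q .
\]
\end{lem}

Put $u=2g+2$. A \emph{block} of class $a\in\mathcal J$ is an ordered $2u$-tuple of distinct points of $X(\F_q)$ whose images under $\iota$ add up to $a$. The next lemma says that half of a random block reveals almost nothing about its class.

\begin{lem}\label{block}
\textup{(i)} If $P_1,\dots,P_u\in X(\F_q)$ are uniform and independent, then $\sum_l\iota(P_l)$ takes each value with probability $(1+O(1/q))/|\mathcal J|$.

\textup{(ii)} Let $a\in\mathcal J$, and let $I$ be a set of at most $u$ positions. A uniformly random block of class $a$ has any prescribed entries on $I$ with probability at most $(1+O(1/q))N_1^{-|I|}$.

\textup{(iii)} A uniformly random block of a given class can be sampled in expected polynomial time.
\end{lem}

\begin{proof}
Let $u\leq t\leq2u$. By orthogonality of characters and Lemma~\ref{weil}, the number of $t$-tuples with a given sum is
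\[
\frac{N_1^t}{|\mathcal J|}+O(q^{t/2})=\frac{N_1^t}{|\mathcal J|}\,(1+O(1/q)).
\]
The case $t=u$ is (i). The cases $t=2u$ and $t=2u-2$ show that only a fraction $O(1/q)$ of the $2u$-tuples with sum $a$ have a repeated entry. So there are $(1+O(1/q))N_1^{2u}/|\mathcal J|$ blocks of class $a$. The case $t=2u-|I|$ now gives (ii).

For (iii), choose a uniformly random effective divisor in the class $a+2u[O]$. Accept it if it is a sum of distinct rational points, and order these points at random. The linear system has $(q^{2u-g+1}-1)/(q-1)$ members, so the probability of acceptance tends to $1/(2u)!$ as $q\to\infty$.
\end{proof}

\section{Minimum Distance of AG Codes and SSP}\label{sec5}

We keep the following notation in this section.
\begin{itemize}
\item \emph{$X$ is a curve of genus $g\geq1$ over $\F_q$, and $D$ is a set of $n$ rational points. Subsets of $D$ are identified with the corresponding divisors.}
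\item \emph{$G$ is a divisor with $2g-2<\deg G<n$, whose support is disjoint from $D$.}
\item \emph{For a divisor $V$, $\LL(V)$ consists of $0$ and the functions $f$ with $\mathrm{div}(f)\geq-V$. Linear equivalence is written $\sim$.}
\end{itemize}
The AG code $C_{\LL}(D,G)$ consists of the vectors $(f(P))_{P\in D}$ with $f\in\LL(G)$. By the Riemann--Roch theorem its dimension is $k=\deg G-g+1$, so the lower bound in \eqref{range} equals $n-\deg G$. The following criterion is standard; see \cite[\S2.2]{Sti}.

\begin{prop}\label{crit}
The code $C_{\LL}(D,G)$ has $d=n-k-g+1$ if and only if $T\sim G$ for some $T\subseteq D$. Each such $T$ is the zero set of exactly $q-1$ codewords. The code is MDS if and only if $\LL(G-T)=0$ for every $k$-subset $T\subseteq D$.
\end{prop}

\begin{proof}
The codewords that vanish on $T$ correspond to the elements of $\LL(G-T)$. When $|T|=\deg G$, this space has dimension one if $T\sim G$, and is zero otherwise.
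\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The problem is in \np, with $T$ as a certificate. We reduce $3$-SAT to it.

Let $\rho:X\to E$ be a non-constant morphism to an elliptic curve with origin $O$. After removing a power of Frobenius, which replaces $E$ by a conjugate curve, we may assume that $\rho$ is separable. Put $s=\deg\rho$. Fix a finite extension of $\F_{q_0}$ over which $E$, $O$, $\rho$ and all branch points of $\rho$ are defined. Let $e$ be the number of points of $E$ over this field, so that $e$ kills every branch point.

Regard the given formula as a constraint system, adding unused variables so that $\nu\geq2g$. Let $h$ and $v_1,\dots,v_M,b\in\Z^R$ be given by Lemma~\ref{robust}. Apply Theorem~\ref{indep} with $B=\max\{e,s(M+1)\}$ to get points $a_1,\dots,a_R$ of $E$, and put
\[
Q_j=v_j\cdot a\quad(1\leq j\leq M),\qquad Q=b\cdot a .
\]
By independence, the points $Q_1,\dots,Q_M,Q,O$ are distinct. Also $eQ_j\neq O$, so no $Q_j$ is a branch point. After a field extension of degree $s!$, all points of $X$ above these points are rational. Define
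\[
D=\bigcup_{j=1}^M\rho^{-1}(Q_j),\qquad G=\rho^*(Q)+(h-1)\rho^*(O).
\]
This is an instance of $\MD(X)$ with $n=sM$ and $\deg G=sh$, and it has been computed in deterministic polynomial time.

Suppose that the formula is satisfiable. By Lemma~\ref{robust}(ii), some $h$ of the points $Q_j$ add up to $Q$ in the group $E$. As a divisor, their sum is then linearly equivalent to $(Q)+(h-1)(O)$. So the union $T$ of their fibers satisfies $T\sim G$.

Conversely, suppose that $T\subseteq D$ and $T\sim G$. Let $c_j$ be the number of points of $T$ above $Q_j$. Pushing forward by $\rho$ gives
\[
\sum_jc_j(Q_j)\sim s(Q)+s(h-1)(O),
\]
that is, $(\sum_jc_jv_j-sb)\cdot a=O$. The entries of the vector in parentheses have absolute value at most $s(M+1)\leq B$, so this vector is zero. By Lemma~\ref{robust}(iii), the formula is satisfiable. The theorem now follows from Proposition~\ref{crit}.
\end{proof}

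\begin{proof}[Proof of Corollary~\ref{maincor}]
For (i), take $\rho$ to be the identity, so that $s=1$. In the reduction above, the sets $T\sim G$ then correspond bijectively to the satisfying assignments. Each of them accounts for $q-1$ codewords of weight $n-k$.

For (ii), it suffices to give a double covering of an elliptic curve having any prescribed genus $g\geq2$. If $p$ is odd, start from an elliptic curve $y^2=f(x)$ and adjoin a square root of $\prod_{i=1}^{g-1}(x-x_i)$, where the $x_i$ are distinct and $f(x_i)\neq0$. If $p=2$ and $g\geq3$, adjoin a root of $z^2+z=\phi$, where $\phi$ is a function on an elliptic curve with exactly $g-1$ poles, all simple. In both cases the Riemann--Hurwitz formula gives genus $g$. If $p=g=2$, take $y^2+y=(x^2+x)^3$. This curve is isomorphic to $y^2+y=x^5+x$ and covers $y^2+y=x^3$.
\end{proof}

On a general curve, we replace the fibers of $\rho$ by fibers of functions $f_j$, one for each item.

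\begin{proof}[Proof of Theorem~\ref{w1}]
We reduce from the $\mathbf{W}[1]$-complete problem of finding a clique of size $\nu$ in a graph \cite{DF}. We may assume $\nu\geq2g$. This is a constraint system in $\nu$ variables whose alphabet is the vertex set. Choose $s\in\{2g,2g+1\}$ prime to $p$, and let $h$ and $v_1,\dots,v_M,b$ be given by Lemma~\ref{robust}. Put
\[
r=sh,\qquad r'=(r+1)(\nu+1),\qquad B=s^r(r+s).
\]
These numbers depend only on $\nu$. By Corollary~\ref{sparse}, compute a field $F$ and points $W_i\in X(F)$ such that the classes $a_i=\iota(W_i)$ are $(r',B)$-independent. We may assume $|F|>s^2$.

The class $v_j\cdot a+s[O]$ has degree at least $2g$, so it has no base points. Let $\phi_0,\dots,\phi_{s-g}$ be a basis of its sections over $F$. At each zero of $\phi_0$, the section $\sum_i\gamma^i\phi_i$ vanishes for at most $s-g$ values of $\gamma$. Trying $s^2$ values $\gamma\in F$, we therefore find a section with no zero in common with $\phi_0$. Dividing it by $\phi_0$ gives a map $f_j:X\to\PP^1$ of degree $s$, whose fibers lie in the class $v_j\cdot a+s[O]$. The maps $f_j$ are separable because $p\nmid s$. They are distinct because their classes are.

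Construct $\theta$ of degree $\kappa r^2s^{2r}+2g+2s$ over $F$, and let $\F_q$ be the extension of $F(\theta)$ of degree $s!$. Each $f_j$ has at most $2g-2+2s$ branch points, and these are permuted by the Galois group of $F$. So $\theta$ is not one of them, and $D_j=f_j^{-1}(\theta)$ consists of $s$ points of $X(\F_q)\setminus X(F)$. Likewise $f_j-f_{j'}$ has at most $2s$ zeros for $j\neq j'$, so the sets $D_j$ are disjoint. Define
\[
D=\bigcup_{j=1}^MD_j,\qquad G=W_1+(r-1)O .
\]
The class of $G$ is $b\cdot a+r[O]$. The code has dimension $r-g+1$, which depends only on $\nu$. The running time is a computable function of $\nu$ times a fixed polynomial in the size of the graph.

If the graph has a clique of size $\nu$, then by Lemma~\ref{robust}(ii) some union of $h$ of the sets $D_j$ is linearly equivalent to $G$.

Conversely, suppose that $P_1+\cdots+P_r\sim G$ with $P_i\in D_{j(i)}$. Apply Lemma~\ref{fiber} to $f_{j(1)},\dots,f_{j(r)}$, with all coefficients equal to $1$. We obtain a curve $Y$ and maps $z_i:Y\to X$ such that $\tau=f_{j(i)}\circ z_i$ does not depend on $i$, has degree between $1$ and $s^r$, and
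\[
\sum_{i=1}^r\iota(z_i(y))=b\cdot a\qquad\text{for all }y\in Y.
\]
All the maps $z_i$ have the same degree $m=\deg\tau/s$. Sum the last identity over the divisor $\tau^*(\infty)$. Since $z_{i*}\tau^*(\infty)=mf_{j(i)}^*(\infty)$, we get
\[
m\Big(\sum_{i=1}^rv_{j(i)}-sb\Big)\cdot a=0 .
\]
By Lemma~\ref{robust}(i), this relation has at most $r'$ non-zero coefficients, each of absolute value at most $B$. Hence $\sum_iv_{j(i)}=sb$, and the graph has a clique of size $\nu$ by Lemma~\ref{robust}(iii). Proposition~\ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
We may assume that $\nu$ is large and that each clause has three literals. Introduce a pair of unknowns $x,\bar x$ for each variable, and two pairs $y,\bar y$ and $z,\bar z$ for each clause. Require every pair to add up to $1$. For a clause with literals $l_1,l_2,l_3$, require
\[
l_1+l_2+l_3+y+z=3 .
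\]
Let $h$ be the number of pairs, so that $\nu\leq h\leq2\nu$, and write the system as $\sum_{j=1}^{2h}x_jv_j=b$ in $\Z^R$, where $R\leq2h$. It has a solution in $\{0,1\}^{2h}$ if and only if the formula is satisfiable, and every such solution has exactly $h$ ones. For every $x\in\{0,1\}^{2h}$, the entries of $b-\sum_jx_jv_j$ have absolute value at most $3$.

Put $u=2g+2$ and $n=4uh$, and let $q$ be the least power of $q_1$ exceeding $4^n$. Choose $a_1,\dots,a_R\in\mathcal J$ independently as in Lemma~\ref{block}(i). Uniform points of $X(\F_q)$ are obtained by rejection sampling through a fixed map to $\PP^1$. Given these classes, choose independent uniformly random blocks $D_j$ of class $v_j\cdot a$, and $D_0$ of class $b\cdot a$. Define
\[
D=\bigcup_{j=1}^{2h}D_j,\qquad G=D_0+2u(h-1)O .
\]
By Lemma~\ref{block}(ii), with probability $1-O(n^2/q)$ the blocks are disjoint and avoid $O$. If this fails, we output a fixed code. Otherwise we output $C_{\LL}(D,G)$, which has length $n$ and dimension $k=2uh-g+1$.

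If the formula is satisfiable, some union of $h$ blocks is linearly equivalent to $G$. Then $d=n-k-g+1$ by Proposition~\ref{crit}.

Suppose now that it is not satisfiable. Fix $k$ of the $n$ positions, and let $T$ be the sum of the points in these positions. Put $x_j=1$ if more than $u$ positions of $D_j$ have been chosen, and $x_j=0$ otherwise. Let $I_j$ be the set of chosen positions of $D_j$ if $x_j=0$, and its complement if $x_j=1$. Then $|I_j|\leq u$. Writing $P_{j,l}$ for the entries of $D_j$, we have
\begin{equation}\label{class}
[G-T]=\Big(b-\sum_jx_jv_j\Big)\cdot a-\sum_j(-1)^{x_j}\sum_{l\in I_j}\iota(P_{j,l})+(g-1)[O].
\end{equation}

Consider the joint distribution of the classes $a_i$ and of the points $P_{j,l}$ with $l\in I_j$. By Lemma~\ref{block}, it is at most $(1+O(1/q))^{R+2h}=O(1)$ times the distribution in which all of them are uniform and independent. We may therefore estimate probabilities in the latter distribution.

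Since the formula is not satisfiable, some entry $c$ of $b-\sum_jx_jv_j$, say the $i$-th, satisfies $1\leq|c|\leq3$. Condition on everything except $a_i$. Multiplication by $c$ on $\mathcal J$ has at most $3^{2g}$ elements in its kernel. So \eqref{class} equals any given class with probability at most $3^{2g}/|\mathcal J|$. The divisor $G-T$ has degree $g-1$, and by Lemma~\ref{weil} only $O(q^{g-1})$ classes of that degree are effective. Hence
\[
\Pr\big(\LL(G-T)\neq0\big)=O(1/q).
\]
There are at most $2^n$ choices of positions. By Proposition~\ref{crit}, the code is MDS with probability $1-O(2^{-n})$.
\end{proof}

\end{document}
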